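\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{theorem}

\newcommand{\E}{\mathcal{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\zz}{\mathbf{0}''}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\cat}{{}^\frown}
\newcommand{\hj}{\hat{\jmath}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\live}{live}

\title[Degrees of Orbits]{On the Degrees of the Orbits of\\ Computably Enumerable Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Turing degrees of the members of one orbit of $\E$, the lattice of c.e.\ sets, can form a $\Sigma^1_1$-complete class. One orbit has this property below every nonzero c.e.\ degree. Dually, there are low degrees $\mathbf d$ for which being automorphic to a set of degree $\mathbf d$ is $\Sigma^1_1$-complete. Hence the degrees of an orbit need not have an arithmetical description, and an orbit can meet degrees that no hyperarithmetical automorphism reaches from a given member.
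\end{abstract}

\maketitle

\section{Introduction}

Let $\E$ be the lattice of computably enumerable (c.e.) sets under inclusion. Our subject is the relation between the orbits of $\E$ and the Turing degrees.

\begin{definition}
Write $A\approx B$ if some automorphism of $\E$ takes $A$ to $B$. The \emph{spectrum} of $A$ is $\Spec(A)=\{\deg B: B\approx A\}$.
\end{definition}

Cholak, Downey and Harrington \cite{CDH} proved that $\{e:W_e\approx A\}$ can be $\Sigma^1_1$-complete. They left open the degree-theoretic side of the subject. They asked which degrees their orbits contain and which sets are automorphic to complete sets. They also asked whether this last question, and a companion question on cones, are arithmetical. We consider the general problem, whose first half is part of \cite[Question~1.1]{CGL}.

\begin{question}\label{question}
Which degrees occur in a given orbit? Can they always be described arithmetically?
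\end{question}

Every spectrum has a $\Sigma^1_1$ index set. We prove that this bound is attained.

\begin{theorem}[The Main Theorem]\label{main}
There is a c.e.\ set $A$ such that the following hold for every nonzero c.e.\ degree $\mathbf c$.
\begin{enumerate}
\item The set $\{e:\deg W_e\le\mathbf c \text{ and } \deg W_e\in\Spec(A)\}$ is $\Sigma^1_1$-complete.
\item There is a c.e.\ degree $\mathbf d\le\mathbf c$ such that $\{e:\mathbf d\in\Spec(W_e)\}$ is $\Sigma^1_1$-complete.
\end{enumerate}
\end{theorem}

Taking $\mathbf c=\mathbf 0'$ gives the whole spectrum. Taking $\mathbf c$ low shows that all of the complexity occurs within one jump class.

\begin{corollary}
There is an orbit whose degrees have no hyperarithmetical description. In particular, they are not first-order definable in the c.e.\ degrees, even with parameters.
\end{corollary}

\begin{corollary}\label{hyp}
There are a c.e.\ set $A$ and a degree $\mathbf d\in\Spec(A)$ such that no hyperarithmetical automorphism takes $A$ to a set of degree $\mathbf d$.
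\end{corollary}

\begin{proof}
Existential quantification over hyperarithmetical functions preserves $\Pi^1_1$. So the degrees reached from $A$ by hyperarithmetical automorphisms have a $\Pi^1_1$ index set, and $\Spec(A)$ does not.
\end{proof}

\subsection{Why Hope for a Description?}

The model answer to Question~\ref{question} concerns the maximal sets. They form an orbit by Soare \cite{So74}, and their degrees are the high degrees by Martin \cite{Ma}. Much later work has this form. Every noncomputable c.e.\ set is automorphic to a high set \cite{Ch95,HS96}, though not always to a complete one \cite{HS91}. No orbit meets every nonzero degree \cite{DH}. The upward closed double jump classes are unions of spectra \cite{CH02}, while the nonlow degrees are not \cite{Ep}. Lerman and Soare \cite{LeS} found a union of spectra that splits the low degrees, but their class is still arithmetical.

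The theorem of \cite{CDH} does not rule out a simple answer, since passing from a set to its degree forgets a great deal. Adding control of degrees to that theorem is a problem raised in \cite[Section~3]{Ch17}. Moreover, the usual way to move a set to another degree is to build a $\Delta^0_3$ automorphism. If this always sufficed, every spectrum would be arithmetical. Corollary~\ref{hyp} shows that it does not suffice.

\subsection{Earlier Work and What We Borrow}

We use two substantial results without proof. One is Soare's Extension Theorem, stated in Section~\ref{sec:ext}. The other is the following.

\begin{theorem}[Cholak and Harrington \cite{CH03}]\label{rigid}
Let $\Phi$ be an automorphism of $\E$ and $D$ a noncomputable c.e.\ set. From an index of a split $G$ of $D$, the oracle $\zz$ computes an index of a split of $\Phi(D)$ whose symmetric difference with $\Phi(G)$ is computable.
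\end{theorem}

Several ideas also come from earlier papers. From \cite{CDH} and \cite{CH08} we take the plan of coding into the sets disjoint from $A$, the use of a tree to build a list of computable sets that controls every c.e.\ set, and the assembly of an automorphism from pieces. The word ``lives'' is adapted from \cite{CDH}. Lemma~\ref{ext} is a form of \cite[Theorem~5.10]{CH08}. Inside each of our computable sets we run a variant of Lachlan's construction of hyperhypersimple sets \cite{La}. Confirming numbers against a pair of reductions comes from the contiguous degrees of Ladner and Sasso \cite{LaS}.

The closest earlier results on degrees separate particular classes, such as the hemimaximal degrees and their relatives \cite{DS,CDHe,Ng}. Our coding is not that of \cite{CDH}, and their main theorem follows from Theorem~\ref{tech} below.

\subsection{What Remains Open}

Theorem~\ref{main}(2) concerns degrees that we construct. It does not settle the case $\mathbf d=\mathbf 0'$, which is the completeness question of \cite{CDH}, nor does it settle their cone avoidance question. Our argument needs reductions in both directions, and so it also leaves the following open.

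\begin{question}
Is the upward closure of every spectrum arithmetical?
\end{question}

\subsection{Toward the Proof of Theorem~\ref{main}}

The letters $S$ and $\hat S$ denote computable sets of nonempty strings in $\omega^{<\omega}$.

\begin{definition}
$S\sim\hat S$ if there is a function $f:\omega\to\omega$ such that every $\tau\in S\triangle\hat S$ has $\tau(n)\le f(n)$ for some $n<|\tau|$.
\end{definition}

\begin{theorem}\label{tech}
From indices for $S$ and for a noncomputable c.e.\ set $C$ we can compute an index of a c.e.\ set $A^C_S\le_T C$ so that, for any two such pairs $(S,C)$ and $(\hat S,\hat C)$, the following are equivalent.
\begin{enumerate}
\item $S\sim\hat S$.
\item $A^C_S\approx A^{\hat C}_{\hat S}$.
\item $\deg A^C_S\in\Spec\bigl(A^{\hat C}_{\hat S}\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{tech}]
Both index sets are $\Sigma^1_1$. By Lemma~\ref{complete} there is a uniformly computable sequence $(S_n)$ such that $\{n:S_n\sim\emptyset\}$ is $\Sigma^1_1$-complete. Let $A=A^{\emptyset'}_\emptyset$, let $C\in\mathbf c$ be c.e., and let $\mathbf d=\deg A^C_\emptyset$. Then $n\mapsto A^C_{S_n}$ reduces this set to each of the two index sets.
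\end{proof}

In Theorem~\ref{tech}, (2) trivially implies (3). The rest of the proof has three parts.

\begin{enumerate}
\item \textbf{Coding.} We turn $S$ into a countable compact space $X$ with closed subsets that carry ranks. We realize $X$ as a space of ultrafilters of computable sets. A subset of rank $n$ is marked by a c.e.\ set $D_n$ disjoint from $A$.
\item \textbf{Equivalent codes give one orbit.} If $S\sim\hat S$, the two spaces are matched by a homeomorphism that is $\zz$-effective on each rank, though not uniformly. This yields an automorphism.
\item \textbf{The degree remembers the code.} If an automorphic image of $\hat A$ has the degree of $A$, we obtain local homeomorphisms between the spaces. They are $\zz$-effective on each rank of $\hat X$. We have also written the ranks into $X$ as growth rates, and this forces $S\sim\hat S$.
\end{enumerate}

\subsection{Notation}

We follow \cite{So87}. The empty string is $\lambda$. The coding of triples is a computable bijection with $\langle x,y,z\rangle\ge x,y,z$. An index of a computable set is an index of its characteristic function.

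A \emph{split} of a c.e.\ set $D$ is a c.e.\ set $G\subseteq D$ such that $D-G$ is c.e. For splits of $D$, we write $G\equiv G'$ if $G\triangle G'$ is computable. The computable subsets of $D$ form an ideal in the Boolean algebra of splits, so $\equiv$ is a congruence. The lattice of c.e.\ subsets of $D$ modulo finite sets is $\E^*(D)$, and $\E^*=\E^*(\omega)$.

An automorphism of $\E$ is identified with the permutation of $\omega$ that induces it. Two noncomputable c.e.\ sets that are automorphic in $\E^*$ are automorphic in $\E$ \cite{So74}. Objects built from $\hat S$ and $\hat C$ wear hats.

\section{The Proof of Theorem~\ref{tech}}

\subsection{Points}

A \emph{point} is a nonprincipal ultrafilter on the Boolean algebra of computable sets. The points form a compact space, on which each automorphism of $\E$ acts as a homeomorphism.

\begin{definition}
For $K\subseteq\omega$, let $\cl K$ be the set of points all of whose members meet $K$. A c.e.\ set $W$ \emph{lives at} a point $x$ if $W\cap R$ is noncomputable for every $R\in x$. Let $\live W$ be the set of such points.
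\end{definition}

Both sets are closed, and both operations commute with automorphisms. For computable $R$, the set $\cl R=\{x:R\in x\}$ is a basic clopen set. A \emph{$\Pi$-set} is a set $\cl K$ with $K$ co-c.e.

A \emph{collapse} is a nondecreasing unbounded computable function $q:\omega\to\omega$. It acts continuously on points by $q(x)=\{R:q^{-1}(R)\in x\}$. Its fibers are finite and can be computed, so it takes computable sets to computable sets and co-c.e.\ sets to co-c.e.\ sets.

\begin{lemma}\label{points}
Let $R$ be computable, $W$ c.e., $K\subseteq\omega$, and $q$ a collapse.
\begin{enumerate}
\item $K\cap R$ is infinite iff $\cl K$ meets $\cl R$. Also, $W\cap R$ is noncomputable iff $\live W$ meets $\cl R$.
\item $q(\cl K)=\cl q(K)$. Hence $q$ takes $\Pi$-sets to $\Pi$-sets.
\item If $K$ is co-c.e.\ and $q$ is injective on $K$, then $q$ is injective on $\cl K$.
\end{enumerate}
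\end{lemma}

\begin{proof}
(1) The computable $Q$ for which $K\cap R\cap Q$ is finite form an ideal containing $\overline R$ and the finite sets. It is proper iff some point avoids it. The same holds for the $Q$ such that $W\cap R\cap Q$ is computable.

(2) The inclusion from left to right is immediate. If $z\in\cl q(K)$, then by (1) the set $\cl K$ meets $\cl q^{-1}(Q)$ for each $Q\in z$. By compactness, some point of $\cl K$ is sent to $z$.

(3) Let $x,y\in\cl K$, with $Q\in x$ and $Q\notin y$. The sets $q(K\cap Q)$ and $q(K-Q)$ are disjoint and co-c.e., so a computable set separates them. By (2) it separates $q(x)$ from $q(y)$.
\end{proof}

\subsection{Coding, The Finite Part}

A \emph{parameter} is a tuple $(\tau,\nu_0,\dots,\nu_{k-1},\varepsilon)$ in which $\tau$ is a string of length $k\ge1$, $\varepsilon\in\{0,1\}$, $\nu_0>\dots>\nu_{k-1}$, and $n\le\tau(n)\le\nu_n$ for all $n<k$. List all parameters computably, with repetitions allowed, so that the $j$th has $\nu_0\le j$.

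To the $j$th parameter we attach a finite set $G_j$ of \emph{vertices}. Given $S$, each vertex $v$ is \emph{inner} or \emph{outer} and has a pair of \emph{ranks} $(r_0(v),r_1(v))$, as follows.
\begin{itemize}
\item For $\nu_{k-1}\le\nu\le\nu_0$ there is an inner vertex $s_\nu$ with ranks $(n,\nu)$, where $n$ is greatest with $\nu\le\nu_n$.
\item For $n<k$ and $l\le\nu_0$ there is an outer vertex $x_{n,l}$ with ranks
\[
\bigl(\min\{\tau(n)+l,\nu_0\},\ \min\{\nu_n+l,\nu_0\}\bigr).
\]
\item There is one more vertex $e$. If $S(\tau)\ne\varepsilon$, it is inner with ranks $(0,\nu_0)$. Otherwise it is outer with ranks $(\nu_0,\nu_0)$.
\end{itemize}
Only the data for $e$ depend on $S$, and always $r_0(v)\le r_1(v)\le j$. We identify $G_0,G_1,\dots$ with consecutive intervals of $\omega$.

\begin{lemma}\label{route}
If $S\sim\hat S$, there is a permutation $\pi$ of the vertices, preserving each $G_j$, such that for every $N$:
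\begin{enumerate}
\item $\pi$ is computable on $\{v:r_0(v)\le N\}$;
\item there is an $M$ such that, whenever one of $r_i(v)$ and $\hat r_i(\pi v)$ is at most $N$, the other is at most $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ witness $S\sim\hat S$. If $\tau\notin S\triangle\hat S$, let $\pi$ fix $G_j$ pointwise. Otherwise let $n$ be least with $\tau(n)\le f(n)$, and consider the cycle
\[
e\to s_{\nu_0}\to s_{\nu_0-1}\to\dots\to s_{\nu_n}\to x_{n,0}\to\dots\to x_{n,\nu_0}\to e.
\]
Let $\pi$ act on $G_j$ by this cycle if $e$ is inner for $S$, and by its inverse otherwise.

The numbers $r_i(v)$ and $\hat r_i(\pi v)$ differ by at most one, except at the step between $s_{\nu_n}$ and $x_{n,0}$ when $i=0$. There they are $n$ and $\tau(n)$, and $n\le\tau(n)\le f(n)$. This gives (2) with $M=\max\{N+1,f(0),\dots,f(N)\}$.

For (1), note that $\min\{n,N+1\}$ can be computed from $j$ and $f\restriction(N+1)$. This number determines $\pi v$ whenever $r_0(v)\le N$. That is clear for $v=s_\nu$, and it holds for $v=x_{n',l}$ because $n'\le r_0(v)$. If $e$ is inner for $S$, then $\pi e=s_{\nu_0}$. If $e$ is outer, then $n\le\nu_0=r_0(e)$.
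\end{proof}

\begin{lemma}\label{noroute}
If $S\not\sim\hat S$, then for every $m:\omega\to\omega$ there is a $j$ with the following properties. The vertex $e$ of $G_j$ is inner for $\hat S$ and outer for $S$. If $v\in G_j$ is inner for $\hat S$ and $w\in G_j$ is outer for $S$, then $r_i(w)>m(\hat r_i(v))$ for some $i$.
\end{lemma}

\begin{proof}
We may assume that $m$ is strictly increasing. Choose $\tau\in S\triangle\hat S$ with $\tau(n)>m(n)$ for all $n<k=|\tau|$. Let $\nu_{k-1}=\max\tau$ and $\nu_{n-1}=m(\nu_n)+1$, and let $\varepsilon=S(\tau)$.

For some $n$ and $n'$, the ranks of $v$ are coordinatewise at most $(n,\nu_n)$, and those of $w$ are at least $(\tau(n'),\nu_{n'})$. If $n'\ge n$, then $\tau(n')>m(n)$. If $n'<n$, then $\nu_{n'}>m(\nu_n)$.
\end{proof}

\subsection{Coding, The Space}\label{sec:space}

Fix a computable coloring $\kappa:\omega\to\omega$ that takes each value infinitely often. In Section~\ref{sec:facts} we construct a set $E$ and functions $c_r$ with the following properties.

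\begin{itemize}
\item[(E)] $E$ is $\Pi^0_3$. For each color and each $\zz$-computable function $b$, infinitely many $t\in E$ of that color have $E\cap(t,b(t)]=\emptyset$.
\item[(C)] The relation $c_r(u)=c$ is $\Pi^0_3$, and each $c_r$ is $\zz$-computable. If $b$ is $\zz$-computable, then $c_r\ge b$ everywhere for all large $r$.
\end{itemize}

Fix a computable sequence with $\mu_t>\sum_{t'<t}\mu_{t'}|G_{\kappa(t')}|$. For a finite sequence of numbers put
\[
\code{a_1,\dots,a_n}=0^{a_1}1\cdots0^{a_n}1,\qquad p_{a_1,\dots,a_n}=\code{a_1,\dots,a_n}0^\omega .
\]

\begin{definition}\label{space}
The space $X\subseteq2^\omega$ has the following elements.
\begin{enumerate}
\item $p_\lambda=0^\omega$, and $p_j$ for each $j$.
\item The \emph{vertex points} $p_{j,a}$, where $a=\langle t,v,l\rangle$, $t\in E$, $\kappa(t)=j$, $v\in G_j$ and $l<\mu_t$. We call $p_{j,a}$ a \emph{copy} of $v$ in \emph{row} $t$.
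\item For each such $p_{j,a}$, the \emph{atoms} $p_{j,a,d}$, where
\[
d=\langle u,c_{r_i(v)}(u),l'\rangle,\quad u\in E,\quad i=\kappa(u)\in\{0,1\},\quad l'<2^u.
\]
This atom has \emph{scale} $u$ and \emph{color} $i$.
\end{enumerate}
\end{definition}

Let $X[\sigma]$ be the set of elements of $X$ that extend the binary string $\sigma$, and let $X_j=X[\code j]$. The space $X$ is closed. The atoms are its isolated points, each vertex point is a limit of atoms, and $p_j$ is a limit of vertex points. The relation $X[\sigma]\neq\emptyset$ is $\Pi^0_3$, uniformly in $S$.

So $X[\rho]$ is empty iff some member of a uniformly c.e.\ sequence $W_{\theta(\rho,0)},W_{\theta(\rho,1)},\dots$ is infinite. Let $Z_\sigma$ be the union of the $W_{\theta(\rho,n)}$ with $\rho\preceq\sigma$ and $n\le|\sigma|$. If $X[\sigma]\ne\emptyset$, then $Z_\sigma$ is finite. If $X[\sigma]=\emptyset$, then $Z_{\sigma'}$ is infinite for all long enough $\sigma'\succeq\sigma$.

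Let $j(\sigma)$ be the number of zeros with which $\sigma$ begins. We say that $\sigma$ is \emph{in block $j$} if it extends $\code j$. Block $j$ has finitely many \emph{labels} $\ell$, each with a closed set $F_\ell\subseteq X_j$:
\begin{itemize}
\item $(j,\mathsf A)$, with $F_\ell=\{p_j\}$ and no rank;
\item $(j,*)$, with $F_\ell=X_j$ and rank $j$;
\item $(j,v,i)$ for $v\in G_j$ and $i\le1$, with rank $r_i(v)$. Here $F_\ell$ consists of $p_j$, the copies of $v$, and their atoms of color $i$.
\end{itemize}
Uniformly in $\ell$ there is a computable binary tree $T_\ell$ whose paths in $X$ are exactly the elements of $F_\ell$. For $(j,v,i)$, take the initial segments of all $p_{j,\langle t,v,l\rangle,\langle u,c,l'\rangle}$ with $\kappa(u)=i$ and $t,l,c,l'$ arbitrary. For a set $I$ of labels, let $F_I$ be the closure of $\bigcup_{\ell\in I}F_\ell$. It consists of this union, together with $p_\lambda$ if $I$ is infinite.

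\subsection{The Construction}

Fix $S$ and $C$. We build $A=A^C_S$ by sending numbers, called \emph{balls}, through a tree of nodes.

\subsubsection{The nodes}

Each node has an \emph{address} $\sigma\in2^{<\omega}$, and the root has address $\lambda$. Along any branch, the nodes of address $\sigma$ come in the following order.
\begin{enumerate}
\item If $\sigma$ is in a block, a \emph{pruning node}, with outcomes $0,1,2,\dots$.
\item A \emph{$W$-node}, with outcomes $\infty,0,1,2,\dots$.
\item If $\sigma=\code j0^n$, a \emph{confirmation node}, with outcomes $\infty,0,1,2,\dots$. It works for the $n$th triple $(B,\Gamma,\Delta)$ consisting of a c.e.\ set and two Turing functionals.
\item If $\sigma$ is in block $j$, one \emph{follower node} for each label $\ell$ of that block with $\sigma\in T_\ell$. Such a node has one outcome.
\item A \emph{branching node}, whose two children have addresses $\sigma0$ and $\sigma1$.
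\end{enumerate}
The first node in this list is called \emph{initial}. Give the follower nodes a computable priority ordering of type $\omega$. Let $Y_\alpha$ be the set of balls that have arrived at the node $\alpha$.

Each initial node with an address $0^n$ builds its own c.e.\ set. Let $\alpha$ have address $\sigma$ and put $j=j(\sigma)$. For each $n\le j$, the node $\alpha$ extends or equals exactly one initial node of address $0^n$. Call that node's set $D^\alpha_n$. A ball is \emph{free at $\alpha$} if it is not yet in $A\cup D^\alpha_0\cup\dots\cup D^\alpha_j$.

Follower nodes hold balls as \emph{followers}. When a node $\alpha$ \emph{discards} a ball, the ball stops being a follower, if it was one. If moreover the address of $\alpha$ is in block $j$ and the ball is free at $\alpha$, then the ball enters $D^\alpha_j$ with label $(j,*)$.

Whenever a follower node \emph{acts}, every follower node of lower priority is \emph{initialized}: it discards its followers and becomes unsatisfied. All follower nodes begin unsatisfied.

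The $W$-nodes and confirmation nodes have \emph{tests}. At stage $s$, a ball $y$ passes the test of a $W$-node of address $\sigma$ if $y\in W_{|\sigma|,s}$. A confirmation node keeps a \emph{bound} $\psi$, initially $0$. The ball $y$ passes its test if there is a $\psi'$ with $\psi<\psi'\le s$ such that, for the current approximations to $A$ and $B$ and within $s$ steps,
\begin{itemize}
\item[(a)] $\Gamma$ computes $B\restriction\psi$ from $A\restriction y$;
\item[(b)] $\Delta$ computes the value $0$ at $y$ from $B\restriction\psi'$;
\item[(c)] $\Gamma$ computes $B\restriction\psi'$ from $A\restriction s$.
\end{itemize}

\subsubsection{Stage $s$}

First look for a follower node $\beta$, say of address $\sigma$, with a follower $y\in W_{|\sigma|,s}$ such that $C_{s+1}\restriction y\ne C_s\restriction y$. If there is one, take the $\beta$ of highest priority and its least such $y$. Let $\ell$ be the label of $\beta$. Enumerate $y$, with label $\ell$, into $A$ if $\ell=(j,\mathsf A)$, and into $D^\beta_r$ if $\ell$ has rank $r$. The node $\beta$ then discards all its followers, becomes satisfied, and acts.

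Next the ball $s$ arrives at the root. A ball arriving at a node $\alpha$ of address $\sigma$ is treated as follows, where $i$ is the number of times $\alpha$ has \emph{fired} so far. The stage ends when no ball is passed on.
\begin{itemize}
\item \emph{Pruning node.} If $|Z_{\sigma,s}|>i$, then $\alpha$ fires. It discards the arriving ball and all of $Y_{\alpha\cat i}$. Otherwise the ball passes to $\alpha\cat i$.
\item \emph{$W$-node or confirmation node.} If some $y\in Y_{\alpha\cat i}$ is free at $\alpha$ and passes the test, then $\alpha$ fires. The least such $y$ stops being a follower, if it was one, and passes to $\alpha\cat\infty$. The node discards the arriving ball and the rest of $Y_{\alpha\cat i}$. A confirmation node also replaces $\psi$ by the least $\psi'$ that works for $y$. If there is no such $y$, the arriving ball passes to $\alpha\cat i$.
\item \emph{Follower node.} Suppose that $\alpha$ is unsatisfied, that all its followers are in $W_{|\sigma|,s}$, and that the ball exceeds every stage at which $\alpha$ or a node of higher priority has acted. Then $\alpha$ takes the ball as a follower and acts. Otherwise the ball passes on.
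\item \emph{Branching node.} Successive arrivals are, in rotation, discarded, passed to the first child, and passed to the second child.
\end{itemize}

\subsubsection{First observations}

Each stage ends, because a branching node discards the first ball it sees. By permitting, $A\le_TC$. By induction on nodes, balls arrive at each node in increasing order, and they are free there on arrival. A follower is always free at the node that holds it.

When $\alpha$ fires after $i$ earlier firings, the nodes extending or equal to $\alpha\cat i$ are \emph{cancelled}. They lose their followers and never receive another ball. Once a ball has arrived at a node $\gamma$, only $\gamma$ and its extensions handle it, unless $\gamma$ is cancelled.

Call $\alpha$ \emph{true} if $Y_\alpha$ is infinite in the end. A true node is never cancelled, and $Y_\alpha$ is then computable.

\begin{lemma}\label{witness}
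Every follower node acts finitely often. A true follower node $\beta$ of address $\sigma$ has a \emph{witness}: a follower $y$, taken after the last initialization of $\beta$, such that either $y\in W_{|\sigma|}$ and $\beta$ enumerates $y$ and stays satisfied, or $y\notin W_{|\sigma|}$ and $\beta$ holds $y$ forever.
\end{lemma}

\begin{proof}
By induction on priority, we may work after the last initialization of $\beta$. If $\beta$ is cancelled or becomes satisfied, it never acts again. Otherwise it keeps all its followers. Suppose it takes infinitely many. Then each of them, say $y$, enters $W_{|\sigma|}$, and from then on $C\restriction y$ cannot change. This makes $C$ computable, a contradiction.

If $\beta$ is true and never becomes satisfied, it sees arbitrarily large balls. So it has a last follower, and that follower is not in $W_{|\sigma|}$.
\end{proof}

It follows that both children of a true branching node are true. A true pruning node has no true child if $Z_\sigma$ is infinite. Every other true node has exactly one true child. In all cases, almost every ball that arrives at a true node reaches a true child or is discarded by that node.

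So each address $\sigma$ has at most one true initial node $\alpha$. Let $R_\sigma=Y_\alpha$, and let $R_\sigma=\emptyset$ if there is no such node. If $X[\sigma]\ne\emptyset$, each entry in the list for $\sigma$ is represented by a true node. The sets $R_{\sigma0}$ and $R_{\sigma1}$ are disjoint subsets of $R_\sigma$, and $R_\lambda=\omega$. Since being true is $\Pi^0_2$, the oracle $\zz$ finds the true nodes and indices for the $R_\sigma$.

Let $D_n\subseteq R_{0^n}$ be the set built by the true initial node of address $0^n$, and put
\[
H_n=A\cup D_0\cup\dots\cup D_n .
\]
A ball in $A$ or $D_n$ is never again free at a node that handles it. Hence $A,D_0,D_1,\dots$ are pairwise disjoint, and each of their elements has the label with which it entered.

Let $J_n$ consist of the balls that are discarded while free by a true node of address $0^n$. Such balls are never handled again. So $J_n$ is a computable subset of $R_{0^n}$, and the branching node makes it infinite. The $J_n$ are disjoint from one another, from $A$, and from every $D_{n'}$.

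\begin{definition}
$\PP$ is the ideal of c.e.\ sets generated by the finite sets, $A$, the $D_n$ and the $J_n$.
\end{definition}

The set $R_{\code j}$ misses every $J_n$, and it misses $D_n$ for $n>j$. So a c.e.\ subset of $R_{\code j}$ is in $\PP$ iff it is almost contained in $H_j$.

\subsection{An Invariant View of the Coding}

\begin{lemma}\label{basic}\mbox{}
\begin{enumerate}
\item $R_\sigma-(R_{\sigma0}\cup R_{\sigma1})\in\PP$.
\item $R_\sigma\in\PP$ iff $X[\sigma]=\emptyset$.
\item For each c.e.\ set $W$ and all long enough $\sigma$, either $R_\sigma\subseteq W$ or $R_\sigma\cap W\subseteq H_{j(\sigma)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Almost every ball in this set is discarded by a true node of address $\sigma$, and so lies in $H_{j(\sigma)}\cup J_{j(\sigma)}$.

(2) If $X[\sigma]=\emptyset$, pruning makes $R_{\sigma'}$ empty for all long enough $\sigma'\succeq\sigma$, and (1) applies. Otherwise $X[\sigma]$ contains some $z\in X_j$. For each $n>j+|\sigma|$ with $W_n=\emptyset$, the true follower node with label $(j,*)$ and address $z\restriction n$ holds its witness forever. These witnesses form an infinite subset of $R_\sigma\cap R_{\code j}-H_j$.

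(3) Let $W=W_n$, and let $\alpha$ be a true $W$-node whose address $\rho$ has length $n$. If $\alpha\cat\infty$ is true, then $Y_{\alpha\cat\infty}\subseteq W$. If $\alpha\cat i$ is true, then $Y_{\alpha\cat i}\cap W\subseteq H_{j(\rho)}$, since otherwise $\alpha$ would fire again. So the claim holds whenever $|\sigma|>n$.
\end{proof}

For $z\in X$, consider the computable sets that contain $R_\sigma$ for some $\sigma\prec z$. By (2) and (3) they form a point with no member in $\PP$. By (1) and (2), every point with no member in $\PP$ arises in this way. \emph{We identify $z$ with this point.} Then $X\cap\cl R_\sigma=X[\sigma]$, so the two topologies on $X$ agree. The sets $\cl R_\sigma$ with $\sigma\prec z$ are a neighborhood base at $z$ in the space of all points.

\begin{lemma}\label{minimal}\mbox{}
\begin{enumerate}
\item If $\sigma$ is in block $j$, then $X[\sigma]=\cl(R_\sigma-H_j)$, a $\Pi$-set.
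\item If $K$ is co-c.e.\ and $z\in X\cap\cl K$, then $R_\sigma-H_{j(\sigma)}\subseteq K$ for all long enough $\sigma\prec z$.
\item Every $\Pi$-set meets $X_j$ in an open subset of $X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
A point containing $R_\sigma$ has a member in $\PP$ iff it has a member contained in $H_j$. This gives (1). For (2), apply Lemma~\ref{basic}(3) to $\overline K$. Part (3) follows from (1) and (2).
\end{proof}

Let $I$ be a computable set of labels whose ranks exist and are bounded by some $N$. Let $D_I$ be the set of elements of $D_0\cup\dots\cup D_N$ with label in $I$. It is a split of that union. We also allow $I=\{(j,\mathsf A):j\in\omega\}$, with $D_I=A$.

\begin{lemma}\label{lives}
$\live D_I=F_I$. In particular, $D_j$ lives at every point of $X_j$, and $A$ lives exactly at $p_\lambda$ and the $p_j$.
\end{lemma}

\begin{proof}
Let $\ell\in I$, $z\in F_\ell$ and $R\in z$. Suppose that $D_I\cap R$ is computable. Choose a large $n$ with $W_n=R-D_I$ and $R_{z\restriction n}\subseteq R$. The witness of the true follower node with label $\ell$ and address $z\restriction n$ lies in $R$, and it is in $W_n$ iff it is in $D_I$. This is absurd. Since $\live D_I$ is closed, it contains $F_I$.

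A point outside $X$ has a member $Q\in\PP$. The generators of $\PP$ are disjoint, so $Q-D_I$ is c.e., and $D_I$ does not live at that point.

Finally let $z\in X-F_I$. A ball of $R_\sigma$ can enter $A$ or some $D_n$ only after it reaches the true initial node of address $\sigma$, and only through that node or its extensions. If $z\in X_j$, choose $\sigma\prec z$ in block $j$ and outside $T_\ell$ for every $\ell\in I$ of that block. If $z=p_\lambda$, then $I$ is finite, and we take $\sigma=0^n$ with $n$ beyond all its blocks. In both cases $R_\sigma\cap D_I=\emptyset$.
\end{proof}

The next lemma is our only use of Turing equivalence.

\begin{lemma}\label{degree}
Let $B\equiv_TA$ be c.e. There are collapses $q_j$, with indices computable from $j$ by $\zz$, such that $p_j\in q_j(\live B)$.
\end{lemma}

\begin{proof}
Let $B=\Gamma^A$ and $A=\Delta^B$. Let $\alpha$ be the true confirmation node for $(B,\Gamma,\Delta)$ in block $j$. If some $\alpha\cat i$ were true, then, as in Lemma~\ref{basic}(2), $Y_{\alpha\cat i}$ would contain infinitely many balls that stay free at $\alpha$. A large one would pass the test at all late stages. Hence $\alpha$ fires infinitely often.

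Let its $k$th firing occur at stage $s_k$, pass the ball $y_k$, and raise the bound from $\psi_k$ to $\psi_{k+1}$, where $\psi_0=0$. Let $q=q_j$ take the value $y_k$ on $[\psi_k,\psi_{k+1})$. This is a collapse. By Lemma~\ref{points}(1) and compactness, it suffices to show that $B\cap q^{-1}(R)$ is noncomputable for each $R\in p_j$.

Suppose it is computable for some $R\in p_j$. Then so is
\[
W=\{y_k\in R: B \text{ does not change on } [\psi_k,\psi_{k+1}) \text{ after stage } s_k\}.
\]
Choose a large $n$ with $W=W_n$. Let $y$ be the witness of the true follower node with label $(j,\mathsf A)$ and address $p_j\restriction n$. Then $y=y_k\in R$ for some $k$, and $y\in A$ iff $y\in W$.

We claim that no number $\le s_k$ other than $y$ enters $A$ after stage $s_k$. Any ball discarded within this block lies in $H_j$ and is never again taken as a follower. So $y$ is held by some follower node at the end of each stage from $s_k$ on, until it enters $A$, if it ever does. Each of these holders acted on taking $y$, at a stage $\ge s_k$. While it holds $y$, no node of higher priority acts and it enumerates no other follower, since either event would discard $y$. Nodes of lower priority hold only balls greater than $s_k$. If $y$ enters $A$, then from that time only nodes of lower priority act, again with balls greater than $s_k$. This proves the claim.

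If $y\notin A$, the computation (c) from stage $s_k$ is permanent, so $y\in W$. If $y\in A$, then $B\restriction\psi_{k+1}$ changes after $s_k$ by (b), while $B\restriction\psi_k$ does not by (a). So $y\notin W$. Both cases are contradictory.
\end{proof}

\subsection{Same Orbit}

Assume $S\sim\hat S$. We show that $A\approx\hat A$. We need the following lemma, which is proved in Section~\ref{sec:ext}.

\begin{lemma}[The Extension Lemma]\label{ext}
Let $D$ and $\hat D$ be noncomputable c.e.\ sets. Let $(Q_k)$ and $(\hat Q_k)$ be sequences of computable sets with indices computable in $\zz$. Suppose that a Boolean combination of the $Q_k$ has computable intersection with $D$ iff the same combination of the $\hat Q_k$ has computable intersection with $\hat D$. Then there is an isomorphism $\Lambda:\E^*(D)\to\E^*(\hat D)$ such that $\Lambda$ and $\Lambda^{-1}$ preserve computability and $\Lambda(D\cap Q_k)\equiv\hat D\cap\hat Q_k$ for all $k$.
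\end{lemma}

\subsubsection{The pieces}

Take $\pi$ from Lemma~\ref{route}. Define $h:X\to\hat X$ to fix $p_\lambda$ and the $p_j$. On the other points of Definition~\ref{space}, let $h$ replace $v$ by $\pi v$ and $c_{r_i(v)}(u)$ by $c_{\hat r_i(\pi v)}(u)$. This is a homeomorphism. Let $\pi$ act on labels by $(j,v,i)\mapsto(j,\pi v,i)$, fixing the other labels. Then $h(F_\ell)=\hat F_{\pi\ell}$. Say that computable sets $Q$ and $\hat Q$ \emph{match} if $h(X\cap\cl Q)=\hat X\cap\cl\hat Q$.

Partition the labels into classes. One class consists of the labels $(j,\mathsf A)$. The other labels $\ell$ are classified by the pair (rank of $\ell$ for $S$, rank of $\pi\ell$ for $\hat S$). By Lemma~\ref{route}, each class $I$ and its image $\pi I$ are computable. Moreover each $D_n$ is a finite union of sets $D_I$, and each $\hat D_n$ is a finite union of sets $\hat D_{\pi I}$.

Fix a nonempty class $I$. List all pairs $(\code j,\code j)$. For each $(j,v,i)\in I$, also list the strings $\code{j,a}$ and $\code{j,a,d}$ that describe the copies of $v$ and their atoms of color $i$, ignoring the conditions $t\in E$ and $u\in E$. Pair each with the string obtained by the replacements that define $h$.

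This list is $\zz$-computable, because $\pi$ is computable on $I$ and only finitely many functions $c_r$ are involved. For each listed pair $(\sigma,\hat\sigma)$ the sets $R_\sigma$ and $\hat R_{\hat\sigma}$ match; if an ignored condition fails, $X[\sigma]$ and $\hat X[\hat\sigma]$ are both empty. By Lemmas~\ref{points}(1) and~\ref{lives}, the Extension Lemma applies to $D_I$, $\hat D_{\pi I}$ and these sets. Let $\Lambda_I$ be the resulting isomorphism.

The listed sets $X[\sigma]$ separate the points of $F_I$, so their traces generate its algebra of clopen sets. Up to $\equiv$, the split $D_I\cap Q$ depends only on $F_I\cap\cl Q$. Therefore
\begin{equation}\label{match}
\Lambda_I(D_I\cap Q)\equiv\hat D_{\pi I}\cap\hat Q\quad\text{whenever $Q$ and $\hat Q$ match.}
\end{equation}

On each $J_n$ use a computable bijection onto $\hat J_n$. Call the $D_I$ and the $J_n$ the \emph{pieces}. They are pairwise disjoint and generate $\PP$ modulo finite sets, and likewise on the hatted side. So our maps combine into an isomorphism $\Lambda$ from $\PP$ onto $\hat\PP$, modulo finite sets. It takes $A$ to $\hat A$ and preserves computability in both directions.

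\subsubsection{Assembling the automorphism}

By Lemma~\ref{basic}, every c.e.\ set has the form $W=Q\cup P$, where $Q$ is a finite union of sets $R_\sigma$ and $P\in\PP$. Let $U(W)$ be the set of $z\in X$ that have a member contained in $W$. Then $U(W)=X\cap\cl Q$. We claim that
\begin{equation}\label{order}
W\subseteq^*W'\iff U(W)\subseteq U(W')\text{ and }(\forall P\in\PP)\ W\cap P\subseteq^*W'.
\end{equation}
For the nontrivial direction, write $W'=Q'\cup P'$ in the same way. No point of $X$ contains $Q-Q'$, so $Q-Q'\in\PP$ by compactness. Hence $W-Q'\in\PP$, and so $W-Q'\subseteq^*W'$.

Call a c.e.\ set $\hat W$ a \emph{partner} of $W$ if $\hat U(\hat W)=h(U(W))$ and $\hat W\cap\Lambda(P)=^*\Lambda(W\cap P)$ for all $P\in\PP$. By \eqref{order}, partnership preserves and reflects $\subseteq^*$. Unions of partners are partners, and so are complements of computable partners. Each $P\in\PP$ has the partner $\Lambda(P)$.

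Let $\sigma$ be in block $j$, and choose a computable $\hat Q\subseteq\hat R_{\code j}$ that matches $R_\sigma$. Let $G$ be a finite union of pieces $D_I$ such that $H_j\subseteq G$ and the corresponding union $\hat G$ contains $\hat H_j$. Then $R_\sigma$ and $\hat Q$ miss all the other pieces. By \eqref{match},
\[
K=\Lambda(G\cap R_\sigma)\,\triangle\,(\hat G\cap\hat Q)
\]
is a computable subset of $\hat G$. So $\hat Q\triangle K$ is a computable partner of $R_\sigma$.

The complement of $R_{0^n}$ is the union of the $R_{\code j}$ for $j<n$ and a computable member of $\PP$. So $R_{0^n}$ has a partner too. Thus every c.e.\ set has a partner and, symmetrically, every c.e.\ set is a partner. Partnership is therefore an automorphism of $\E^*$ taking $A$ to $\hat A$. This proves that (1) implies (2) in Theorem~\ref{tech}.

\subsection{Same Degree}

Now let $\Phi$ be an automorphism of $\E$ such that $B=\Phi(\hat A)\equiv_TA$. We show that $S\sim\hat S$. Take the $q_j$ from Lemma~\ref{degree} and put $g_j=q_j\circ\Phi$. Each $g_j$ is a continuous map on points that takes $\Pi$-sets to $\Pi$-sets.

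\begin{lemma}\label{local}
For each $j$ there is a $\hj$ such that $g_j$ takes $p_{\hj}\in\hat X$ to $p_j\in X$ and maps a neighborhood of $p_{\hj}$ in $\hat X_{\hj}$ homeomorphically onto a neighborhood of $p_j$ in $X_j$.
\end{lemma}

\begin{proof}
Write $q=q_j$, $g=g_j$ and $K=R_{\code j}-H_j$. By Lemma~\ref{degree} there is a point $\hat p\in\live\hat A$ with $g(\hat p)=p_j$.

The set $K$ has no infinite computable subset. Such a subset would be disjoint from $D_j$ and belong to a point of $\cl K=X_j$, where $D_j$ lives. Hence the co-c.e.\ set $K'=\Phi^{-1}(q^{-1}(K))$ has none either.

If $Q\in\hat p$, then $q(\Phi(Q))$ belongs to $p_j$ and so meets $K$. Thus $\hat p\in\cl K'$. By Lemma~\ref{minimal}(2), $\hat R_\sigma-\hat H_{j(\sigma)}\subseteq K'$ for all long enough $\sigma\prec\hat p$. If $\hat p=p_\lambda$, this puts some $\hat J_n$ inside $K'$, which is impossible. So $\hat p=p_{\hj}$ for some $\hj$. Fix such a $\sigma$ in block $\hj$. By Lemmas~\ref{points}(2) and~\ref{minimal}(1), $g$ maps $\hat X[\sigma]$ into $X_j$.

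This restriction of $g$ is an open map. Indeed, for $\sigma'\succeq\sigma$ the image of $\hat X[\sigma']$ is a $\Pi$-set, so Lemma~\ref{minimal}(3) applies. In particular, atoms go to atoms. Each point of $\hat X[\sigma]$ other than $\hat p$ has a neighborhood with at most one nonisolated point, and so its image has one too. Therefore $\hat p$ is the only point of $\hat X[\sigma]$ sent to $p_j$.

It remains to make $g$ injective. Let $L=\Phi(\hat R_\sigma-\hat H_{\hj})$, a co-c.e.\ set, and let
\[
W=\{b:\text{no } b'<b \text{ with } q(b')=q(b) \text{ is in } L\}.
\]
Then $W$ is c.e., and $q$ maps $W\cap L$ bijectively onto $q(L)$. Since $p_j\in\cl q(L)$, some point of $\cl(W\cap L)$ is sent to $p_j$ by $q$. That point can only be $\Phi(\hat p)$.

Apply Lemma~\ref{basic}(3) to $\Phi^{-1}(W)$ and a long $\sigma'\prec\hat p$. The second alternative would give a member of $\Phi(\hat p)$ disjoint from $W\cap L$. So $\Phi(\hat R_{\sigma'})\subseteq W$, and $q$ is injective on $\Phi(\hat R_{\sigma'}-\hat H_{\hj})$. By Lemma~\ref{points}(3), $g$ is injective on $\hat X[\sigma']$.
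\end{proof}

Let $\hat F_{\le N}=\live(\hat D_0\cup\dots\cup\hat D_N)$. By Lemma~\ref{lives} it contains $\hat F_\ell$ for every label of rank at most $N$.

\begin{lemma}\label{effective}
For each $N$, the relation
\[
g_j\bigl(\hat F_{\le N}\cap\hat X[\sigma]\bigr)\cap\cl R_\rho=\emptyset
\]
is $\Sigma^0_3$ in $j$, $\sigma$ and $\rho$.
\end{lemma}

\begin{proof}
Let $\hat D=\hat D_0\cup\dots\cup\hat D_N$. By Lemma~\ref{points}(1), the relation says that $\Phi(\hat D\cap\hat R_\sigma)\cap q_j^{-1}(R_\rho)$ is computable. By Theorem~\ref{rigid}, $\zz$ finds a c.e.\ index for a set that differs from this one by a computable set. Being computable is $\Sigma^0_3$.
\end{proof}

We have not shown that the $g_j$ respect the sets $D_n$ in any way. The growth rates make up for this.

\begin{lemma}\label{modulus}
There is a function $m$ with the following property. Let $\hat z\in\hat X$ be a copy of $v$ and let $z\in X_j$ be a copy of $w$. Suppose that $g_j(\hat z)=z$ and that $g_j$ maps a neighborhood of $\hat z$ in $\hat X$ homeomorphically onto a neighborhood of $z$ in $X$. Then $r_i(w)\le m(\hat r_i(v))$ for $i=0,1$.
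\end{lemma}

\begin{proof}
Fix $N$. Consider numbers $j,a,\hj,\hat a,u,l'$ such that $\hat a=\langle t,v,l\rangle$ with $v\in G_{\hj}$, $i=\kappa(u)\le1$, $\hat r_i(v)\le N$ and $l'<2^u$. Put
\[
\sigma=\code{\hj,\ \hat a,\ \langle u,c_{\hat r_i(v)}(u),l'\rangle}.
\]
Only $c_0,\dots,c_N$ are needed here, so $\zz$ computes $\sigma$.

The set $\hat X[\sigma]$ is a $\Pi$-set contained in $\hat F_{\le N}$, and it has at most one point. Its image under $g_j$ is also a $\Pi$-set with at most one point. By Lemma~\ref{minimal}(3), the image contains no vertex point of $X$. So either $p_{j,a}\notin X$, or the image misses $\cl R_{\code{j,a}0^d}$ for some $d$. Both conditions are $\Sigma^0_3$, the second by Lemma~\ref{effective}. Thus a $\zz$-search verifies the first or finds such a $d$.

Let $b(u)$ be the largest $d$ found for $j,a,\hj,\hat a\le u$ and $l'<2^u$, or $0$ if none is found. Then $b$ is total and $\zz$-computable. By (C), choose $m(N)$ so that $c_r\ge b$ for all $r>m(N)$.

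Now let $\hat z$ and $z=p_{j,a}$ be as in the statement. Fix $i$, put $N=\hat r_i(v)$, and use the corresponding $b$. By (E), take a large $u\in E$ of color $i$ with $E\cap(u,b(u)]=\emptyset$. The $2^u$ atoms of scale $u$ at $\hat z$ are sent to distinct atoms $p_{j,a,d}$ with $d<b(u)$. The scales of these images are in $E$ and below $b(u)$, so they are at most $u$. Fewer than $2^u$ atoms at $z$ have scale less than $u$. Hence some image has scale $u$, and for it
\[
c_{r_i(w)}(u)\le d<b(u).
\]
It follows that $r_i(w)\le m(N)$.
\end{proof}

Suppose toward a contradiction that $S\not\sim\hat S$. Take $m$ from Lemma~\ref{modulus}, then $j$ from Lemma~\ref{noroute}, and then $\hj$ from Lemma~\ref{local}.

For large $t$, the finitely many sets $\hat X[\code{\hj,\langle t,v,l\rangle}]$ with $v\in G_{\hj}$ and $l<\mu_t$ lie in the neighborhood given by Lemma~\ref{local}. Their images under $g_j$ are compact and omit $p_j$. By Lemma~\ref{effective} with $N=\hj$, there is a $\zz$-computable function $b$ such that, for large $t$, these images miss $\cl R_{\code j0^{b(t)}}$.

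By (E), choose a large $t\in E$ of color $\hj$ with $E\cap(t,b(t)]=\emptyset$. Then $g_j$ maps the vertex points in row $t$ of $\hat X$ injectively to vertex points of $X_j$ in rows at most $t$. The rows before $t$ contain fewer than $\mu_t$ vertex points in all. So row $t$ meets $X_j$, which means that $j=\kappa(t)=\hj$.

Let $n$ be the number of vertices of $G_j$ that are inner for $S$. Then $n+1$ vertices are inner for $\hat S$, and they have $(n+1)\mu_t$ copies in row $t$ of $\hat X$. By Lemmas~\ref{noroute} and~\ref{modulus}, none of these is sent to a copy of a vertex that is outer for $S$. This leaves $n\mu_t$ possible images in row $t$ and fewer than $\mu_t$ in earlier rows, contradicting injectivity.

Hence (3) implies (1), and Theorem~\ref{tech} is proved. \qed

\section{The Extension Lemma}\label{sec:ext}

We state Soare's theorem in the case we need, where the entry states agree exactly. Consider arrays $U_n,\hat V_n$ on the side of $D$ and $\hat U_n,V_n$ on the side of $\hat D$. The \emph{$e$-state} of a number records which of the sets on its side with index at most $e$ contain it.

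\begin{theorem}[Soare \cite{So74}; see {\cite[XV.4.5]{So87}}]\label{soare}
Suppose that the infinite sets $D,\hat D$ and the four arrays have a simultaneous computable enumeration in which no number enters $\hat V_n$ after entering $D$, or $\hat U_n$ after entering $\hat D$. Suppose that, for every $e$-state, infinitely many numbers enter $D$ in that state iff infinitely many enter $\hat D$ in that state. Then there are c.e.\ sets $\hat U^+_n\supseteq\hat U_n$ and $\hat V^+_n\supseteq\hat V_n$ such that, with these in place of $\hat U_n$ and $\hat V_n$, each $e$-state is the final state of infinitely many elements of $D$ iff it is the final state of infinitely many elements of $\hat D$.
\end{theorem}

\begin{corollary}\label{static}
Let $M_n$ and $\hat M_n$ be splits of the infinite c.e.\ sets $D$ and $\hat D$, such that $M_n$, $D-M_n$, $\hat M_n$ and $\hat D-\hat M_n$ are uniformly c.e. Suppose that a Boolean combination of the $M_n$ in $D$ is infinite iff the same combination of the $\hat M_n$ in $\hat D$ is infinite. Then some isomorphism from $\E^*(D)$ onto $\E^*(\hat D)$ takes each $M_n$ to $\hat M_n$.
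\end{corollary}

\begin{proof}
Let $U_{3n}=M_n$, $U_{3n+1}=D-M_n$, $\hat U_{3n}=\hat M_n$ and $\hat U_{3n+1}=\hat D-\hat M_n$. Delay the entry of $x$ into $D$ or $\hat D$ until it has been placed in these sets for all $n\le x$. Let $U_{3n+2}=W_n\cap D$ and $V_n=W_n\cap\hat D$, where numbers are enumerated only after they enter $D$ or $\hat D$. Let $\hat U_{3n+2}=\hat V_n=\emptyset$.

Theorem~\ref{soare} applies, and $U_n\mapsto\hat U_n^+\cap\hat D$ induces an isomorphism. The images of $M_n$ and $D-M_n$ are almost disjoint and contain $\hat M_n$ and $\hat D-\hat M_n$, so they almost equal these sets.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ext}]
Using $\zz$, list indices for all computable subsets $K_0,K_1,\dots$ of $D$. Put $Q_{k,1}=Q_k-K_k$ and $Q_{k,0}=\overline{Q_k}-K_k$. Do the same on the hatted side.

The map from $k$ to indices for these four sets has a $\Sigma^0_3$ graph. A $\Sigma^0_3$ relation can be written with unique witnesses for a $\Pi^0_2$ relation (see \cite[Section~5.2]{CDH}). So there is a $\Pi^0_2$ relation in $(k,a)$ that holds, for each $k$, of exactly one number $a_k$, and $a_k$ codes the four indices. Enumerate the sets coded by $a$ only as far as this relation has been confirmed. We obtain uniformly c.e.\ sets $V_{k,a,i}$ and $\hat V_{k,a,i}$ that equal $Q_{k,i}$ and $\hat Q_{k,i}$ if $a=a_k$, and are finite otherwise.

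Enumerate $D$ and $\hat D$ together, one number per stage. For finite sequences $\eta$ of pairs $(a,i)$ with $i\le1$, we define splits $M_\eta$ and $\hat M_\eta$. Membership is decided when a number enters $D$ or $\hat D$. Let $M_\lambda=D$. A number entering $M_\eta$ is a \emph{record} if it exceeds all earlier elements of $M_\eta$. The records form a computable set, which is infinite if $M_\eta$ is.

Suppose $x$ enters $M_\eta$ at stage $s$, and let $\eta'=\eta\cat(a,i)$. Call $x$ a \emph{candidate} for $\eta'$ if it is not a record and $x\in V_{|\eta|,a,i,s}$. Let $n$ and $\hat n$ be the current sizes of $M_{\eta'}$ and $\hat M_{\eta'}$. A candidate $x$ enters $M_{\eta'}$ iff $n\le\hat n$ or $x\le\hat n$. The hatted definition is symmetric.

If one of $M_{\eta'}$ and $\hat M_{\eta'}$ is finite, this rule makes the other finite. If both sides have infinitely many candidates, then both sets are infinite. In that case the rejected candidates form a computable set, since $x$ cannot be rejected once the other side has $x$ elements.

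Call $\eta$ \emph{correct} if its entry at each position $k$ has the form $(a_k,i_k)$. For incorrect $\eta$, both $M_\eta$ and $\hat M_\eta$ are finite. For correct $\eta$, the sets of its two correct children are disjoint subsets of $M_\eta$ that omit its records. So the part of $M_\eta$ outside them is infinite iff $M_\eta$ is. It follows that the two families have the same infinite Boolean combinations. Corollary~\ref{static} gives an isomorphism $\Lambda$ with $\Lambda(M_\eta)=^*\hat M_\eta$ for all $\eta$.

For correct $\eta$, let $Q_\eta$ be the intersection, over $k<|\eta|$, of $Q_k$ if $i_k=1$ and of $\overline{Q_k}$ if $i_k=0$. Clearly $M_\eta\subseteq D\cap Q_\eta$. We show by induction that $M_\eta\equiv D\cap Q_\eta$, and likewise with hats. Let $\eta'=\eta\cat(a_k,i)$ be correct. The elements of $Q_{k,i}$ that enter $D$ before they appear in $V_{k,a_k,i}$ form a computable set. So the set of candidates for $\eta'$ is $\equiv D\cap Q_{\eta'}$. If $D\cap Q_{\eta'}$ is computable, so is its split $M_{\eta'}$. If not, then by hypothesis $\hat D\cap\hat Q_{\eta'}$ is noncomputable too. Both sides then have infinitely many candidates, and only a computable set of them is rejected.

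Let $N_k$ be the union of the $M_\eta$ for correct $\eta$ of length $k+1$. Then $D-N_k$ is computable and contains $K_k$, and $\Lambda$ takes it to the computable set $\hat D-\hat N_k$. So $\Lambda(K_k)$ is a split of $\hat D$ almost contained in a computable subset of $\hat D$, and it is computable. The same argument applies to $\Lambda^{-1}$.

Finally, $D\cap Q_k$ is $\equiv$ the union of the $M_\eta$ for correct $\eta$ of length $k+1$ with $i_k=1$, and likewise with hats. Hence $\Lambda(D\cap Q_k)\equiv\hat D\cap\hat Q_k$.
\end{proof}

\section{Three Facts About Hierarchies}\label{sec:facts}

The remaining ingredients use standard methods.

\subsection{$\Sigma^1_1$-completeness}

\begin{lemma}\label{complete}
There is a uniformly computable sequence $(S_n)$ such that $\{n:S_n\sim\emptyset\}$ is $\Sigma^1_1$-complete.
\end{lemma}

\begin{proof}
Take uniformly computable trees $T_n\subseteq\omega^{<\omega}$ such that $\{n:T_n\text{ has an infinite path}\}$ is $\Sigma^1_1$-complete. Let $S_n$ consist of the nonempty $\tau$ for which no $\rho\in T_n$ of length $|\tau|$ has $\rho(i)<\tau(i)$ for all $i<|\tau|$. This is decidable.

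Any infinite path of $T_n$ witnesses $S_n\sim\emptyset$. Conversely, if $f$ is a witness, then no initial segment of $i\mapsto f(i)+1$ is in $S_n$. So $T_n$ has nodes of every length bounded by $f$, and K\"onig's Lemma gives an infinite path.
\end{proof}

\subsection{Gaps and growth rates}

In this subsection $\varphi_e$ is the $e$th partial function computable in $\zz$. Recall that a set is $\Pi^0_3$ iff it is co-c.e.\ in $\zz$.

\begin{lemma}
There is a set $E$ with property \textup{(E)} of Section~\ref{sec:space}.
\end{lemma}

\begin{proof}
Work with the oracle $\zz$. At each stage, place the least unplaced marker $\langle j,e,n\rangle$ on a number of color $j$ larger than every number mentioned so far. When $\varphi_e$ is first seen to converge on the current position of marker $\langle j,e,n\rangle$, mention the value and remove all later markers.

By induction each marker settles. Let $E$ be the set of final positions. A number is outside $E$ iff at some stage it is unmarked and below a mentioned number. So $E$ is co-c.e.\ in $\zz$. If $\varphi_e$ is total, the final position $t$ of marker $\langle j,e,n\rangle$ has $E\cap(t,\varphi_e(t)]=\emptyset$.
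\end{proof}

\begin{lemma}
There are functions $c_r$ with property \textup{(C)} of Section~\ref{sec:space}.
\end{lemma}

\begin{proof}
Let $s_e(u)$ be the least $s$, if there is one, such that $\varphi_e$ converges within $s$ steps to a value less than $s$ on every argument $\le u$. Let $c_r(u)$ be the largest of $0$ and the defined values $s_e(u)$ for $e\le r$.

The graph of $s_e$ is $\zz$-decidable, uniformly in $e$. So $c_r(u)=c$ is co-c.e.\ in $\zz$. If $\varphi_e$ is not total, then $s_e$ has finite domain. Hence each $c_r$ is $\zz$-computable. If $\varphi_e$ is total, then $c_r\ge\varphi_e$ for all $r\ge e$.
\end{proof}

\end{document}
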